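\documentclass[12pt]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title{Rank stability of $3$-manifold groups and fibred groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
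\maketitle

\begin{abstract}
We prove that the fundamental group of a closed orientable $3$-manifold is
stable in the rank metric over $\CC$ if and only if it is virtually free.
We also prove that, over every infinite field, a finitely presented group
which virtually fibres and has virtual first Betti number at least $3$ is not
rank stable, even flexibly. This applies to lattices in $\SL_2(\CC)$, groups of
non-trivial knots, braid groups, free-by-cyclic groups with non-abelian fibre,
and virtually special groups with vanishing first $\ell^2$-Betti number that
are not virtually abelian.
\end{abstract}

\section*{Introduction}

A finitely presented group is rank stable if invertible matrices that satisfy
its relations up to errors of small rank can be changed, by perturbations of
small rank, into matrices that satisfy the relations exactly. Here ``small''
is measured relative to the size of the matrices. The rank metric is the
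metric used to define linear sofic groups (see \cite{AP}), and the basic
problem is to decide which groups are stable in it.

Elek and Grabowski \cite{EG} proved that almost commuting unitary or
self-adjoint matrices are close in rank to commuting ones, and that Abels'
group is not rank stable. Bauer, Blachar and Greenfeld \cite{BBG} developed
the theory for arbitrary matrices and for associative and Lie algebras. More
is known for other metrics. Surface groups are flexibly stable in permutations
\cite{LLM}, whereas products of non-abelian free groups are stable neither in
permutations nor in the Hilbert--Schmidt norm \cite{Io1, Io2}. The latter
results, like those of Becker and Lubotzky \cite{BL}, come from spectral gap
arguments, which do not control perturbations of small rank by arbitrary
matrices. To our knowledge, rank stability had not been decided for the
fundamental group of any closed hyperbolic $3$-manifold.

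In this paper we solve the problem for all closed orientable $3$-manifolds.
The group $\pi_1M$ is rank stable over $\CC$ if and only if it is virtually
free, that is, if and only if $M$ has no aspherical prime summand (see Theorem
\ref{classification}). In all other cases stability fails in a strong form.
There are $d\times d$ matrices, with $d$ arbitrarily large, which satisfy the
relations up to errors of \emph{bounded} rank and whose distance from every
representation is \emph{linear} in $d$. This remains true after adding an
arbitrary direct summand.

The main step is a statement about abstract groups. Over any infinite field,
the same failure occurs for every finitely presented group that has a finite
index subgroup with $b_1\ge 3$ which maps onto $\ZZ$ with finitely generated
kernel (see Theorem \ref{fibred}). By Kielak's fibring theorem, it follows that
a rank stable, virtually special group either has positive first
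$\ell^2$-Betti number or is virtually abelian of rank at most $2$ (see Theorem
\ref{rfrs}). The criterion includes the group $\ZZ^3$. However, instability
does not pass from a quotient to the group, as free groups show, and for a
non-elementary hyperbolic group the kernel of a map onto $\ZZ^3$ need not be
finitely generated. What we use instead is that an ideal of finite codimension
in the group algebra of the fibre is finitely generated as a one-sided ideal.

The matrices are built from five evaluation maps on a space of polynomials.
These maps come from the subspace designs of Guruswami and Kopparty \cite{GK},
which Forbes and Guruswami \cite{FG} used to construct dimension expanders. They
form a quiver representation with no approximate endomorphism of half rank. On
the other hand, dilation of the variable commutes with each of them up to rank
one. If the dilation could be corrected, a suitable polynomial in the corrected
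operator would be an approximate endomorphism of half rank. Closed graph
manifolds need not virtually fibre, and for them we combine this construction
with a determinant obstruction.

\medskip

Section 1 contains the definitions and the results that we quote. In Section 2
we study the five evaluation maps. In Section 3 we turn them into a criterion
for instability of a group. Section 4 applies the criterion to fibred groups
and gives examples. In Section 5 we treat graph manifolds and prove the
classification.

\section{Preliminaries}

Here we fix the terminology, prove two elementary lemmas and state the
theorems on fibring that will be needed. Throughout the paper $k$ is an
infinite field, and all representations are finite dimensional.

\subsection{Rank stability}

Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation. The
\emph{defect} of a tuple $A=(A_s)\in \GL_d(k)^S$ is
$$\dft A=\max_{w\in R}\ \rk (w(A)-1).$$

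\begin{Definition}
The group $\Gamma$ is \emph{rank stable} over $k$ if for every $\epsilon>0$
there exists $\delta>0$ with the following property. For every $d$ and every
$A\in\GL_d(k)^S$ with $\dft A\le \delta d$ there exist $e\ge 0$ and a
representation $\pi:\Gamma\to \GL_{d+e}(k)$ such that
$$\rk (\pi(s)-A_s\oplus 1_e)\le \epsilon d\quad\hbox{for all }s\in S.$$
If one can always take $e=0$ then $\Gamma$ is \emph{strictly rank stable}.
\end{Definition}

These properties do not depend on the presentation. The usual flexible
stability, in which $e\le\epsilon d$, lies between them. Our negative results
concern the weakest of the three notions, and our only positive result concerns
the strongest.

\subsection{Almost representations}

\begin{Definition}
An \emph{almost representation} of a group $\Gamma$ is a sequence of maps
$\rho_h:\Gamma\to\GL(V_h)$, $h\ge 1$, such that $\dim V_h\to\infty$ and
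$$\sup_h\ \rk\big(\rho_h(g)\rho_h(g')-\rho_h(gg')\big)<\infty
\quad\hbox{for all }g,g'\in\Gamma .$$
\end{Definition}

Let $\rho:\Gamma\to\GL(V)$ be a map and let $F\subset\Gamma$ be a finite set.
We denote by $\Delta_F(\rho)$ the least $r$ for which there exist a
representation $\pi:\Gamma\to\GL(W)$ and linear maps $\iota:V\to W$ and
$p:W\to V$ with $p\iota=1$ and
\begin{equation}\label{summand}
\rk(\pi(g)\iota-\iota\rho(g))\le r,\qquad
\rk(p\pi(g)-\rho(g)p)\le r\qquad\hbox{for all }g\in F.
\end{equation}
This number measures how far $\rho$ is from being a direct summand of a
representation.

\begin{Definition}
A group $\Gamma$ is \emph{strongly unstable} over $k$ if there exist an almost
representation $(\rho_h)$, a finite set $F\subset \Gamma$ and $\epsilon>0$ such
that $\Delta_F(\rho_h)\ge\epsilon\dim V_h$ for all $h$.
\end{Definition}

The second part of the next lemma uses induction of approximate
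representations, as in \cite{Io1}.

\begin{Lemma}\label{permanence}
\begin{enumerate}
\item A finitely presented, strongly unstable group is not rank stable.
\item If a finite index subgroup of $\Gamma$ is strongly unstable then so is
$\Gamma$.
\item If a retract of $\Gamma$ is strongly unstable then so is $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Set $A_h=(\rho_h(s))_{s\in S}$. The ranks of $\rho_h(1)-1$ and of
$\rho_h(s)^{-1}-\rho_h(s^{-1})$ are bounded in $h$. Hence, if a word $w$
represents $g\in\Gamma$, the rank of $w(A_h)-\rho_h(g)$ is bounded in $h$. In
particular, $\dft A_h$ is bounded.

Let $A'\in\GL_e(k)^S$ be any tuple, and let $\pi$ be a representation on
$V_h\oplus k^e$ with $\rk(\pi(s)-A_{h,s}\oplus A'_s)\le r$ for all $s\in S$.
Then $\pi(g)-w(A_h)\oplus w(A')$ has rank at most $r$ times the length of $w$.
Taking for $\iota$ and $p$ the inclusion of $V_h$ and the projection onto it,
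we get
$$\epsilon\dim V_h\le \Delta_F(\rho_h)\le C(r+1),$$
where $C$ does not depend on $h$, $A'$ or $\pi$. So $r$ grows linearly with
$\dim V_h$.

2. Let $(\rho_h)$, $F$ and $\epsilon$ be given for a subgroup $\Gamma'$ of index
$n$, and let $g_1=1,g_2,\dots,g_n$ represent its left cosets. Write
$gg_a=g_{g\cdot a}\,c(g,a)$ with $c(g,a)\in\Gamma'$. Let $\tilde\rho_h(g)$ be the
automorphism of $V_h^{\oplus n}$ which maps the $a$-th summand to the
$(g\cdot a)$-th one by $\rho_h(c(g,a))$. Since
$c(gg',a)=c(g,g'\cdot a)\,c(g',a)$, this is an almost representation of
$\Gamma$. For $g\in\Gamma'$ the map $\tilde\rho_h(g)$ preserves the first
summand, where it equals $\rho_h(g)$, and it preserves the sum of the other
summands. Therefore
$\Delta_F(\tilde\rho_h)\ge\Delta_F(\rho_h)\ge\epsilon\dim V_h$.

3. Compose the maps $\rho_h$ with the retraction and keep the set $F$.
\end{proof}

We also need the following standard analogue of Schreier's lemma.

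\begin{Lemma}\label{ideal}
Let $J$ be a left ideal of finite codimension in a finitely generated
$k$-algebra $\mathcal A$. Then $J$ is finitely generated as a left ideal.
\end{Lemma}

\begin{proof}
Choose a finite dimensional subspace $U$ with $1\in U$ and $U+J=\mathcal A$.
Set $U'=U+\sum_s sU$, where $s$ runs over a finite set of generators of
$\mathcal A$. Let $J_0$ be the left ideal generated by $J\cap U'$. Then
$U'\subset U+J_0$, so $U+J_0$ is a left ideal containing $1$. Hence
$U+J_0=\mathcal A$ and $J=(J\cap U)+J_0=J_0$.
\end{proof}

\subsection{Fibring of groups and of $3$-manifolds}

A group \emph{fibres} if it maps onto $\ZZ$ with finitely generated kernel. We
write $vb_1(\Gamma)$ for the supremum of the first Betti numbers of the finite
index subgroups of $\Gamma$. A group $\Gamma$ is \emph{RFRS} if it has a chain
$\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ of finite index normal subgroups
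with trivial intersection, such that $\Gamma_{i+1}$ contains the kernel of
$\Gamma_i\to H_1(\Gamma_i,\QQ)$. Subgroups of right-angled Artin groups, and
hence virtually special groups, are virtually RFRS (see \cite{Ag1}).

\begin{Theorem} \emph{(Kielak \cite{Ki})}\label{kielak}
An infinite, finitely generated, virtually RFRS group virtually fibres if and
only if its first $\ell^2$-Betti number $b_1^{(2)}$ vanishes.
\end{Theorem}

Manifolds are assumed to be connected unless stated otherwise. By a
\emph{graph manifold} we mean a compact orientable irreducible $3$-manifold all
of whose JSJ pieces are Seifert fibred. This includes Seifert manifolds and Sol
manifolds.

\begin{Theorem} \emph{(Agol, Wise, Liu, Przytycki--Wise; see
\cite{Ag1, Ag2} and \cite{AFW})}\label{virtual}
Let $M$ be a compact orientable aspherical $3$-manifold with empty or toroidal
boundary. If $M$ is not a closed graph manifold then $\pi_1M$ is virtually RFRS
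and a finite cover of $M$ fibres over the circle.
\end{Theorem}

\begin{Theorem} \emph{(see \cite{AFW} and \cite[Lemma 2.1]{KL})}\label{covers}
A closed aspherical graph manifold has a finite cover of one of the following
types:
\begin{enumerate}
\item a torus bundle over the circle with Anosov monodromy,
\item an oriented circle bundle over a closed oriented surface of positive
genus,
\item a union of products $\Sigma_v\times S^1$ glued along their boundary tori,
where each $\Sigma_v$ is an oriented surface of positive genus with non-empty
boundary, and on each gluing torus $T$ the fibres from the two sides are
linearly independent in $H_1(T,\QQ)$.
\end{enumerate}
\end{Theorem}

\section{Five evaluation maps}

This section is pure linear algebra. We construct five linear maps which
commute with a dilation up to rank one, and we show that this cannot be
corrected by a perturbation of small rank.

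Fix $h\ge 1$. Since $k$ is infinite, we can choose $\gamma\in k^*$ of order at
least $10h$ (possibly infinite). Let $P\subset k[\xi]$ be the space of
polynomials of degree less than $2h$. For $i=0,\dots,4$ define
$$E_i:P\to k^h,\qquad E_i(q)=\big(q(\gamma^{2ih+j})\big)_{0\le j<h}.$$
Let $z\in\GL(P)$ be the dilation $(zq)(\xi)=q(\gamma\xi)$. It is diagonal with
distinct eigenvalues. Let $\sigma\in\GL_h(k)$ be the cyclic shift
$(\sigma v)_j=v_{j+1}$, with indices taken modulo $h$. Then
\begin{equation}\label{rankone}
\im (E_iz-\sigma E_i)\subset k\cdot(0,\dots,0,1).
\end{equation}

\subsection{Expansion}

The next lemma is proved by the folded Wronskian method of \cite{GK}. We also
count the zeros near the ends of each block of evaluation points, which makes
the bound useful for subspaces of half the dimension.

\begin{Lemma}\label{wronskian}
Let $U\subset P$ be a subspace of dimension $h$, and set
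$d_i=\dim (U\cap\ker E_i)$. Then $\sum_{i=0}^4 d_i^2\le h^2$.
\end{Lemma}

\begin{proof}
For a basis $q_0,\dots,q_{h-1}$ of $U$ consider the polynomial
$$\Omega(\xi)=\det\big(q_a(\gamma^b\xi)\big)_{0\le a,b<h}.$$
Up to a non-zero constant it does not depend on the basis. Choose first a basis
of monic polynomials of distinct degrees $m_a$. The coefficient of
$\xi^{\sum m_a}$ in $\Omega$ is the Vandermonde determinant of the distinct
elements $\gamma^{m_a}$. Hence $\Omega\ne0$ and
$$\deg\Omega\le h+(h+1)+\dots+(2h-1)=h^2+\tbinom h2 .$$
Choosing instead a basis with distinct orders of vanishing at $0$, we see that
$\xi^{\binom h2}$ divides $\Omega$. So $\Omega$ has at most $h^2$ non-zero
roots, counted with multiplicity.

Now take $\xi=\gamma^{2ih+l}$ with $|l|<d_i$. If $q\in\ker E_i$ then
$q(\gamma^b\xi)=0$ whenever $0\le l+b<h$, that is, for all but $|l|$ values of
$b$. So at this point the matrix defining $\Omega$ has corank at least
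$d_i-|l|$, and $\Omega$ vanishes to at least this order. All these points are
distinct, because $d_i\le h$ and $\gamma$ has order at least $10h$. The lemma
follows, since $\sum_{|l|<d}(d-|l|)=d^2$.
\end{proof}

\begin{Corollary}\label{expansion}
Let $r\ge0$ and let $U\subset P$ be a subspace of dimension at least $h-r$. Then
$$\sum_{i=0}^4\dim E_i(U)\ge \frac{11}{4}h-5r.$$
\end{Corollary}

\begin{proof}
If $\dim U=h$ then Lemma \ref{wronskian} and the Cauchy--Schwarz inequality give
$\sum d_i\le\sqrt5\,h\le \frac94h$, so $\sum\dim E_i(U)\ge\frac{11}4h$. In
general, apply this to a subspace of dimension $h$ which contains $U$ or is
contained in $U$.
\end{proof}

\subsection{The dilation cannot be corrected}

\begin{Proposition}\label{rigidity}
Let $W$ be a finite dimensional vector space with endomorphisms
$Z,B_0,\dots,B_4$ such that $ZB_i=c_iB_iZ$ for some $c_i\in k^*$. Let
$$\iota:P\to W,\quad p:W\to P,\quad \iota_i:k^h\to W,\quad p_i:W\to k^h$$
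be linear maps. Assume that all the maps
$$p\iota-1,\qquad Z\iota-\iota z,\qquad B_i\iota-\iota_iE_i,\qquad
p_iB_i-E_ip$$
have rank at most $r$. Then $r\ge h/50$.
\end{Proposition}

\begin{proof}
Ranks do not change under field extension, and Corollary \ref{expansion} holds
over every field containing $\gamma$. So we can assume that $k$ is
algebraically closed.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $Z$, listed with their
algebraic multiplicities. For $0\le j\le n$ set
$$\varphi_j(\zeta)=(\zeta-\lambda_1)\cdots(\zeta-\lambda_j),\qquad
X_j=p\,\varphi_j(Z)\,\iota: P\to P.$$
Then $\rk X_0\ge 2h-r$, and $X_n=0$ by the Cayley--Hamilton theorem. Moreover,
$$X_{j+1}-X_j(z-\lambda_{j+1})=p\,\varphi_j(Z)\,(Z\iota-\iota z).$$
The kernel of $z-\lambda_{j+1}$ has dimension at most $1$, so
$\rk X_{j+1}\ge\rk X_j-r-1$. Take the least $j$ with $\rk X_j\le h$, and write
$X=X_j$ and $\varphi=\varphi_j$. Then
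$$\dim\ker X\ge h\qquad\hbox{and}\qquad\dim\im X\ge h-r.$$

Set $Y_i=p_i\,\varphi(c_i^{-1}Z)\,\iota_i:k^h\to k^h$. Since
$B_i\varphi(Z)=\varphi(c_i^{-1}Z)B_i$, we have
$$Y_iE_i-E_iX=p_i\,\varphi(c_i^{-1}Z)(\iota_iE_i-B_i\iota)
+(p_iB_i-E_ip)\,\varphi(Z)\,\iota .$$
This map has rank at most $2r$, whatever the degree of $\varphi$ is.
Restricting it to $\ker X$, we see that $Y_i$ has rank at most $2r$ on
$E_i(\ker X)$. We also have $\rk Y_i\ge\rk (E_iX)-2r$. Therefore
$$h=\dim\ker Y_i+\rk Y_i\ge\dim E_i(\ker X)+\dim E_i(\im X)-4r.$$
Summing over $i$ and using Corollary \ref{expansion} twice, we get
$5h\ge\frac{11}2h-25r$.
\end{proof}

\section{A criterion for instability}

We now encode the five maps in a module over a truncated polynomial ring in two
variables. Encoding a problem of linear algebra in two commuting nilpotent
operators is an idea of Gelfand and Ponomarev \cite{GP}. The resulting modules
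give almost representations of a metabelian group, which we pull back to other
groups.

\subsection{An almost representation of a metabelian group}

Let $D=k[x,y]/(x,y)^5$. Fix $\alpha,\beta\in k^*$, and let $\tau$ be the
automorphism of $D$ with $\tau(x)=\alpha x$ and $\tau(y)=\beta y$. Let
$$G_\tau=D^{\times}\rtimes\langle\bt\rangle,$$
where $\bt$ has infinite order and $\bt u\bt^{-1}=\tau(u)$.

For each $h$ we use the notation of Section 2 and set
$$V_h=\bigoplus_{a,b\ge0,\ a+b\le4}V_{a,b},\qquad
V_{a,b}=\begin{cases}P&\hbox{if }a+b\le3,\\ k^h&\hbox{if }a+b=4.\end{cases}$$
Thus $\dim V_h=25h$. We let $x$ map $V_{a,b}$ to $V_{a+1,b}$, and we let $y$ map
$V_{a,b}$ to $V_{a,b+1}$. Each of these maps is the identity if its target is a
copy of $P$, it is $E_i$ if its target is $V_{i,4-i}$, and it is zero if
$a+b=4$. The two operators commute, so $V_h$ is a $D$-module. The monomial
$x^iy^{4-i}$ acts as $E_i:V_{0,0}\to V_{i,4-i}$ and kills all the other
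summands.

Let $Z_h\in\GL(V_h)$ act on $V_{a,b}$ by $\alpha^a\beta^bz$ if $a+b\le3$, and by
$\alpha^a\beta^b\sigma$ if $a+b=4$.

\begin{Lemma}\label{almost}
The maps $\rho_h(u\bt^l)=uZ_h^l$, where $u\in D^\times$ and $l\in\ZZ$, form an
almost representation of $G_\tau$.
\end{Lemma}

\begin{proof}
Let $L\subset V_h$ be the span of the last basis vectors of the five summands
$V_{i,4-i}$. It is a $D$-submodule of dimension $5$. For $u\in D$ set
$\partial(u)=Z_hu-\tau(u)Z_h$. By (\ref{rankone}) the images of $\partial(x)$
and $\partial(y)$ lie in $L$. Since
$\partial(uu')=\partial(u)u'+\tau(u)\partial(u')$, the same holds for all
$\partial(u)$. It follows that $Z_h^lu-\tau^l(u)Z_h^l$ has rank at most $5|l|$.
Hence $\rho_h(g)\rho_h(g')-\rho_h(gg')$ has rank at most $5|l|$ for $g=u\bt^l$
and any $g'$.
\end{proof}

\subsection{Pulling back the almost representation}

\begin{Theorem}\label{criterion}
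Let $\theta:\Gamma\to G_\tau$ be a homomorphism. Assume that there exist a
finitely generated subgroup $N\subset\Gamma$ and an element $t\in\Gamma$ such
that
\begin{enumerate}
\item $tNt^{-1}\subset N$ and $\theta(t)=\bt$,
\item $\theta(N)$ is contained in $D^\times$ and spans $D$.
\end{enumerate}
Then $\Gamma$ is strongly unstable over $k$.
\end{Theorem}

\begin{proof}
Extend $\theta|_N$ to a surjection of algebras $\theta:k[N]\to D$, and let $J$
be its kernel. By Lemma \ref{ideal}, $J$ is generated as a left ideal by
finitely many elements $a_1,\dots,a_m$. Choose $b_0,\dots,b_4\in k[N]$ with
$\theta(b_i)=x^iy^{4-i}$. Let $F$ consist of $t$ and of the elements of $N$
which occur in the $a_l$ and the $b_i$. These choices do not depend on $h$.

By Lemma \ref{almost} the maps $\rho_h\circ\theta$ form an almost representation
of $\Gamma$. Let $\pi:\Gamma\to\GL(W)$, $\iota$ and $p$ satisfy $p\iota=1$ and
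(\ref{summand}) for $\rho=\rho_h\circ\theta$. Set
$$W_0=\{w\in W:\pi(J)w=0\}=\bigcap_{l=1}^m\ker\pi(a_l).$$
Since $J$ is a two-sided ideal, $W_0$ is $N$-invariant, and $k[N]$ acts on it
through $D$.

For $a\in k[N]$ we have $tat^{-1}\in k[N]$ and
$\theta(tat^{-1})=\tau(\theta(a))$. In particular, $tJt^{-1}\subset J$. So for
$a\in J$ and $w\in W_0$ we get
$$\pi(a)\pi(t)^{-1}w=\pi(t)^{-1}\pi(tat^{-1})w=0.$$
Hence $\pi(t)^{-1}W_0\subset W_0$, and equality holds because $W_0$ is finite
dimensional. The operators $Z=\pi(t)|_{W_0}$ and $B_i=\pi(b_i)|_{W_0}$ satisfy
the exact relations
$$ZB_i=\alpha^i\beta^{4-i}B_iZ.$$

Each $a_l$ acts by zero on $V_h$, so (\ref{summand}) gives
$\rk(\pi(a_l)\iota)\le|F|r$. Therefore $\iota^{-1}(W_0)$ has codimension at most
$m|F|r$ in $V_h$. Choose a linear map $\iota':V_h\to W_0$ which agrees with
$\iota$ on this subspace, and set $p'=p|_{W_0}$. By (\ref{summand}), all the maps
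$$p'\iota'-1,\qquad Z\iota'-\iota'Z_h,\qquad
B_i\iota'-\iota'x^iy^{4-i},\qquad p'B_i-x^iy^{4-i}p'$$
have rank at most $(2m+1)|F|r$.

Now restrict $\iota'$ to the summands $V_{0,0}=P$ and $V_{i,4-i}=k^h$, and
compose $p'$ with the projections onto these summands. The resulting maps
satisfy the assumptions of Proposition \ref{rigidity}, which gives
$(2m+1)|F|r\ge h/50$. Thus
$$\Delta_F(\rho_h\circ\theta)\ge\frac{\dim V_h}{1250\,(2m+1)|F|}$$
for all $h$.
\end{proof}

In most applications $\tau$ is trivial, and then the criterion depends only on
rational homology.

\begin{Corollary}\label{homological}
Let $\Gamma'$ be a finite index subgroup of a finitely generated group $\Gamma$.
Let $N\subset\Gamma'$ be a finitely generated subgroup, and let $t\in\Gamma'$
satisfy $tNt^{-1}\subset N$. Assume that the subspace of $H_1(\Gamma',\QQ)$
spanned by $N$ has dimension at least $2$ and does not contain the class of $t$.
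Then $\Gamma$ is strongly unstable over every infinite field.
\end{Corollary}

\begin{proof}
There is a homomorphism $\psi:\Gamma'\to\QQ^2\times\QQ$ such that $\psi(N)$
spans $\QQ^2\times0$ and $\psi(t)=(0,0,1)$. The group
$\Lambda=\psi(N)\oplus\ZZ\psi(t)\simeq\ZZ^2\times\ZZ$ has finite index in the
finitely generated group $\psi(\Gamma')$. So $\Gamma''=\psi^{-1}(\Lambda)$ has
finite index in $\Gamma$, and it contains $N$ and $t$. Take $\tau=1$ and compose
$\psi|_{\Gamma''}$ with the homomorphism
$$\ZZ^2\times\ZZ\to G_\tau,\qquad(a,b,l)\mapsto(1+x)^a(1+y)^b\,\bt^l.$$
Theorem \ref{criterion} shows that $\Gamma''$ is strongly unstable. By Lemma
\ref{permanence}, so is $\Gamma$.
\end{proof}

\begin{Corollary}\label{torus-bundle}
Let $A\in\GL_2(\ZZ)$ be diagonalizable over $\CC$. Then $\ZZ^2\rtimes_A\ZZ$ is
strongly unstable over $\CC$.
\end{Corollary}

\begin{proof}
Identify $\ZZ^2\otimes\CC$ with $\CC x\oplus\CC y\subset D$ so that $x$ and $y$
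are eigenvectors of $A$, and let $\alpha$ and $\beta$ be their eigenvalues. Send
$v\in\ZZ^2$ to $\exp v\in D^\times$, and send the generator $t$ of $\ZZ$ to
$\bt$. This defines a homomorphism, because $\exp(Av)=\tau(\exp v)$. The
elements $\exp v$ span a subalgebra of $D$ which surjects onto $D/(x,y)^2$, so
they span $D$. Now apply Theorem \ref{criterion} with $N=\ZZ^2$.
\end{proof}

\section{Fibred groups}

In this section we apply Corollary \ref{homological} to groups that fibre, and
we list examples. All the results hold over every infinite field.

\begin{Theorem}\label{fibred}
If a group $\Gamma$ virtually fibres and $vb_1(\Gamma)\ge3$ then $\Gamma$ is
strongly unstable. In particular, if $\Gamma$ is finitely presented then it is
not rank stable.
\end{Theorem}

\begin{proof}
Fibring and the inequality $b_1\ge3$ both pass to finite index subgroups. So
$\Gamma$ has a finite index subgroup $\Gamma'=N\rtimes\langle t\rangle$ with $N$
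finitely generated, $t$ of infinite order and $b_1(\Gamma')\ge3$. The image of
$N$ spans a hyperplane in $H_1(\Gamma',\QQ)$ which does not contain the class of
$t$. Hence Corollary \ref{homological} applies.
\end{proof}

For RFRS groups the assumption on $vb_1$ is almost automatic, by the following
well known argument.

\begin{Lemma}\label{betti}
A finitely generated, virtually RFRS group $\Gamma$ with $vb_1(\Gamma)\le2$ is
virtually $\ZZ^n$ for some $n\le2$.
\end{Lemma}

\begin{proof}
We can assume that $\Gamma$ is RFRS, with a chain $(\Gamma_i)$. Let $K_i$ be the
kernel of $\Gamma_i\to H_1(\Gamma_i,\QQ)$. The surjections
$H_1(\Gamma_{i+1},\QQ)\to H_1(\Gamma_i,\QQ)$ are isomorphisms for all large $i$.
For such $i$ we have $K_{i+1}=K_i\cap\Gamma_{i+1}=K_i$, and therefore
$K_i\subset\bigcap_j\Gamma_j=1$. So $\Gamma_i$ is a finitely generated subgroup
of $\QQ^2$.
\end{proof}

\begin{Theorem}\label{rfrs}
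Let $\Gamma$ be a finitely presented, virtually RFRS group. If $\Gamma$ is rank
stable over some infinite field then either $b_1^{(2)}(\Gamma)>0$, or $\Gamma$
is virtually $\ZZ^n$ for some $n\le2$.
\end{Theorem}

\begin{proof}
If neither conclusion holds then $\Gamma$ virtually fibres by Theorem
\ref{kielak}, and $vb_1(\Gamma)\ge3$ by Lemma \ref{betti}. This contradicts
Theorem \ref{fibred}.
\end{proof}

\begin{Example}
Let $\Gamma$ be a right-angled Artin group whose graph has a vertex $t$ with two
distinct neighbours $a$ and $b$. Then Corollary \ref{homological} applies with
$N=\langle a,b\rangle$. So a right-angled Artin group can be rank stable only if
it is a free product of copies of $\ZZ$ and $\ZZ^2$. In particular,
$F_m\times F_n$ is not rank stable for $m\ge2$ and $n\ge1$. This is the rank
metric analogue of Ioana's theorem for permutations \cite{Io1}.
\end{Example}

\begin{Example}
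The braid group on $n\ge3$ strands is not rank stable. Indeed, the standard
generators $A_{ij}$ of the pure braid group form a basis of its first homology,
and the full twist $t=A_{12}A_{13}A_{23}$ on the first three strands commutes
with $N=\langle A_{12},A_{23}\rangle$.
\end{Example}

\begin{Example}
No group $\Gamma=F_n\rtimes\ZZ$ with $n\ge2$ is rank stable. If $\Gamma$ contains
$\ZZ^2$ then a finite index subgroup of $\Gamma$ maps onto $F_2$, by \cite{Bu}.
Otherwise $\Gamma$ is hyperbolic by \cite{Br}, and then it is virtually special
by \cite{HW} and \cite{Ag2}, so that Lemma \ref{betti} applies. In both cases
$vb_1(\Gamma)\ge3$.
\end{Example}

\begin{Remark}
Over $\CC$ our matrices are not unitary, and by \cite{EG} this cannot be avoided
for $\ZZ^3$. The construction also needs elements of arbitrarily large order in
$k^*$. So we make no claim about finite fields, or about almost representations
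by unitary or permutation matrices.
\end{Remark}

\section{Fundamental groups of $3$-manifolds}

The results of the previous section cover aspherical $3$-manifolds other than
closed graph manifolds. For those we use a second obstruction, and we show that
whenever it is absent, Corollary \ref{homological} applies to a finite cover.

\subsection{A determinant obstruction}

In this subsection and the next one $k=\CC$. For $\mu\in\CC^*$ set
$Q_\mu=\diag(1,\mu,\dots,\mu^{h-1})$. As for Voiculescu's matrices \cite{Vo}, we
have
\begin{equation}\label{clock}
\sigma Q_\mu\sigma^{-1}Q_\mu^{-1}=\diag(\mu,\dots,\mu,\mu^{1-h}).
\end{equation}
So every non-zero scalar matrix is a commutator up to rank one.

\begin{Lemma}\label{scalar}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation and let $f\in S$.
Assume that for every $h$ there is a tuple $A_h\in\GL_h(\CC)^S$ with
$\dft A_h\le1$ in which $f$ is the scalar matrix $2$. Assume also that $2$ is not
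an eigenvalue of $f$ in any representation of $\Gamma$. Then $\Gamma$ is
strongly unstable over $\CC$.
\end{Lemma}

\begin{proof}
For each $g\in\Gamma$ choose a word $w_g$ representing $g$, with $w_f=f$, and set
$\rho_h(g)=w_g(A_h)$. Each word $w_gw_{g'}w_{gg'}^{-1}$ is a product of
conjugates of relators and their inverses, so $(\rho_h)$ is an almost
representation. If $\pi$ is a representation and $\iota$ is injective then
$\pi(f)\iota-\iota\rho_h(f)=(\pi(f)-2)\iota$ is injective. Hence
$\Delta_{\{f\}}(\rho_h)=h$.
\end{proof}

\begin{Proposition}\label{circle-bundle}
The fundamental group of an oriented circle bundle over a closed oriented
surface $\Sigma$ of positive genus is strongly unstable over $\CC$.
\end{Proposition}

\begin{proof}
Let $e$ be the Euler number. If $e=0$ then the group is $\pi_1\Sigma\times\ZZ$,
and Theorem \ref{fibred} applies. Let $e\ne0$. The group has a presentation
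$$\langle a_i,b_i,f\mid f\hbox{ is central},\ \textstyle\prod_i[a_i,b_i]=f^e\rangle .$$
Set $\mu=2^e$, and send $f$ to $2$, $a_1$ to $\sigma$, $b_1$ to $Q_\mu$ and the
other generators to $1$. By (\ref{clock}) this tuple has defect at most $1$.

In any representation, the generalized eigenspace of $f$ for the eigenvalue $2$
is a subrepresentation. If its dimension is $n$ then taking determinants in the
last relation gives $2^{en}=1$, so $n=0$. Now Lemma \ref{scalar} applies.
\end{proof}

\subsection{Graph manifolds}

Let $M=\bigcup_vM_v$, with $M_v=\Sigma_v\times S^1$, be as in part 3 of Theorem
\ref{covers}. We have
$$\pi_1M_v=\langle a_{v,i},b_{v,i},c_{v,j},f_v\mid f_v\hbox{ is central},\
\textstyle\prod_i[a_{v,i},b_{v,i}]=\prod_jc_{v,j}\rangle ,$$
where $f_v$ is the fibre and the $c_{v,j}$ are the oriented boundary circles of
$\Sigma_v$. Fix a vertex $v_0$.

The next lemma builds a finite cover from a representation. The conditions that
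appear in its proof are of the kind that governs virtual fibring of graph
manifolds (see \cite{BS}). Determinants on eigenspaces of the fibres were used
in a related way by Douba \cite{Do}.

\begin{Lemma}\label{cover}
Assume that $2$ is an eigenvalue of $f_{v_0}$ in some representation of
$\pi_1M$. Then there is a finite cover $M'\to M$ containing a piece
$\Sigma'\times S^1$, with $\Sigma'$ of positive genus, whose fibre is non-zero
in $H_1(M',\QQ)$.
\end{Lemma}

\begin{proof}
Regard the representation as a local system $\mathcal V$ of rank $d$ on $M$.
Since $f_v$ is central in $\pi_1M_v$, its generalized eigenspaces give a
decomposition
$\mathcal V|_{M_v}=\bigoplus_\lambda\mathcal V_{v,\lambda}$, where $\lambda$ runs
over the eigenvalues of $f_v$. Let $d_{v,\lambda}$ be the rank of
$\mathcal V_{v,\lambda}$.

For each gluing torus $T$, the composition factors of $\mathcal V|_T$ are $d$
characters
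$$\kappa_{T,1},\dots,\kappa_{T,d}:\pi_1T\to\CC^* .$$
If $T$ is a boundary torus of $M_v$ then exactly $d_{v,\lambda}$ of them take the
value $\lambda$ on $f_v$, and these are the composition factors of
$\mathcal V_{v,\lambda}|_T$. (If $M_v$ lies on both sides of $T$, we treat the
two sides separately.)

Let $\Sigma_{v,\lambda}\to\Sigma_v$ be the cyclic cover of degree $d_{v,\lambda}$
defined by sending $a_{v,1}$ to a generator and all the other generators of
$\pi_1\Sigma_v$ to zero. It is connected, it has positive genus, and it is
trivial over each boundary circle. So each boundary torus $T$ of $M_v$ has
$d_{v,\lambda}$ homeomorphic lifts to
$M_{v,\lambda}=\Sigma_{v,\lambda}\times S^1$. Label them by the indices $l$ for
which $\kappa_{T,l}(f_v)=\lambda$. On each side of $T$ every label $1,\dots,d$ is
then used exactly once. Gluing lifts with equal labels, we obtain a possibly
disconnected cover $\tilde M\to M$ of degree $d$.

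On the lift of $T$ with label $l$ consider the class
$\log|\kappa_{T,l}|\in H^1(T,\RR)$. The classes on the boundary tori of
$M_{v,\lambda}$ all take the value $\log|\lambda|$ on the fibre. The sum of their
values on the oriented boundary circles of $\Sigma_{v,\lambda}$ is
$$\sum_j\log\big|\det (c_{v,j}\,|\,\mathcal V_{v,\lambda})\big|=0,$$
because $\prod_jc_{v,j}$ is a product of commutators. So these classes are the
restrictions of a single class in $H^1(M_{v,\lambda},\RR)$. By the
Mayer--Vietoris sequence, the classes on the pieces extend to a class in
$H^1(\tilde M,\RR)$. It takes the value $\log2$ on the fibre of $M_{v_0,2}$. We
take for $M'$ the component of $\tilde M$ containing this piece.
\end{proof}

\begin{Proposition}\label{graph}
The group $\pi_1M$ is strongly unstable over $\CC$.
\end{Proposition}

\begin{proof}
Assume first that $2$ is an eigenvalue of $f_{v_0}$ in some representation. Take
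$\Sigma'\times S^1\subset M'$ as in Lemma \ref{cover}, and let $f$ be its fibre.
Let $a$ and $b$ be simple closed curves on $\Sigma'$ which meet transversally in
one point. Up to sign, the intersection numbers of the curves $(a,b,f)$ with the
tori $b\times S^1$ and $a\times S^1$ are $(1,0,0)$ and $(0,1,0)$, respectively.
Since $f\ne0$ in $H_1(M',\QQ)$, the classes of $a$, $b$ and $f$ are linearly
independent. So Corollary \ref{homological} applies with $N=\langle a,b\rangle$
and $t=f$.

Now assume that $2$ is never an eigenvalue of $f_{v_0}$. For each gluing torus
$T$ let $\eta_T:\pi_1T\to\QQ$ be the homomorphism which takes the value $1$ on
both adjacent fibres. It exists because these fibres are linearly independent.
We use the presentation of $\pi_1M$ as the fundamental group of a graph of
groups. Send each $f_v$ to the scalar $2$, and each $c_{v,j}$ to the scalar
$2^{\eta_T(c_{v,j})}$, where $T$ is the torus containing $c_{v,j}$. Let $\mu_v$ be
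the product over $j$ of the latter scalars. Send $a_{v,1}$ to $\sigma$ and
$b_{v,1}$ to $Q_{\mu_v}$. Send all the remaining generators, including the stable
letters, to $1$.

The edge relations hold exactly, since from both sides $\pi_1T$ acts by the
character $2^{\eta_T}$. The relations saying that $f_v$ is central in $\pi_1M_v$
also hold exactly. By (\ref{clock}) the surface relations hold up to rank one.
So Lemma \ref{scalar} applies.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{aspherical}
Let $M$ be a compact orientable aspherical $3$-manifold with empty or toroidal
boundary. Assume that $\pi_1M$ is not virtually $\ZZ$ or virtually $\ZZ^2$. Then
$\pi_1M$ is strongly unstable over $\CC$. If $M$ is not a closed graph manifold
then the same holds over every infinite field.
\end{Theorem}

\begin{proof}
If $M$ is not a closed graph manifold then, by Theorem \ref{virtual} and Lemma
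\ref{betti}, the group $\pi_1M$ virtually fibres and has $vb_1\ge3$. So the
assertion follows from Theorem \ref{fibred}.

If $M$ is a closed graph manifold then by Lemma \ref{permanence} we can replace
it with one of the covers in Theorem \ref{covers}. The three types are treated in
Corollary \ref{torus-bundle}, Proposition \ref{circle-bundle} and Proposition
\ref{graph}, respectively.
\end{proof}

\begin{Corollary}
Let $k$ be an infinite field. No lattice in $\SL_2(\CC)$ is rank stable over $k$.
The group of a knot in $S^3$ is rank stable over $k$ if and only if the knot is
trivial.
\end{Corollary}

\begin{proof}
By Selberg's lemma, a lattice in $\SL_2(\CC)$ is virtually the fundamental group
of an orientable hyperbolic $3$-manifold of finite volume. The exterior of a
non-trivial knot is aspherical, and its group is not virtually abelian. In both
cases we apply Theorem \ref{aspherical} and Lemma \ref{permanence}. The group of
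the trivial knot is $\ZZ$, which has a presentation without relations.
\end{proof}

\begin{Theorem}\label{classification}
For a closed orientable $3$-manifold $M$ the following conditions are equivalent:
\begin{enumerate}
\item $\pi_1M$ is strictly rank stable over $\CC$,
\item $\pi_1M$ is rank stable over $\CC$,
\item $M$ has no aspherical prime summand,
\item $\pi_1M$ is virtually free.
\end{enumerate}
If they fail then $\pi_1M$ is strongly unstable over $\CC$.
\end{Theorem}

\begin{proof}
The group $\pi_1M$ is the free product of the groups of the prime summands of
$M$. The group of an aspherical summand has cohomological dimension $3$, and the
group of any other summand is finite or infinite cyclic. This gives the
equivalence of 3 and 4. Clearly, 1 implies 2.

If $M$ has an aspherical summand then its group is a retract of $\pi_1M$, and it
is strongly unstable by Theorem \ref{aspherical}. By Lemma \ref{permanence},
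$\pi_1M$ is strongly unstable and not rank stable. This proves that 2 implies 3,
and it also proves the last assertion.

It remains to show that a free product of finite groups and copies of $\ZZ$ is
strictly rank stable. The factors can be corrected separately, so it is enough to
consider a finite group $G$. We present it by its multiplication table. For a
tuple $A=(A_g)_{g\in G}$ set
$$U=\bigcap_{g,g'\in G}\ker(A_gA_{g'}-A_{gg'}).$$
This subspace has codimension at most $|G|^2\dft A$. It is invariant under all
the $A_g$, because for $v\in U$ we have
$$A_gA_{g'}(A_{g''}v)=A_{gg'g''}v=A_{gg'}(A_{g''}v).$$
So the restrictions $A_g|_U$ form a representation of $G$. Extend it by the
trivial representation on a complement of $U$. The resulting representation
differs from $A$ by matrices of rank at most $|G|^2\dft A$. Thus 3 implies 1.
\end{proof}

\end{document}
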